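\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\ph}{\mathrm e^{i\theta\cdot y}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Maxwell's Equations in Thin Wire Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

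\begin{abstract}
Pendry, Holden, Stewart and Youngs predicted in 1996 that a three-dimensional
lattice of thin metal wires acts on electromagnetic waves like a plasma. We
prove their formula for the plasma frequency when the wires are perfect
conductors, and find its form for an arbitrary periodic network. If the network
is connected, has period $\e$ and wire radius $r\ll\e$, the spectrum has a gap
$(0,\omega_p)$ with $\omega_p^2\sim2\pi\lambda/(\e^2\log(\e/r))$. Here $\lambda$
is the least eigenvalue of the conductivity tensor of the underlying graph. For
a disconnected network with unbounded components no gap survives at this scale.
We also determine the limit of the time dependent Maxwell system for a sample
of any Lipschitz shape. Each family of wires contributes a voltage and a
current to the limit system, together with an additional boundary condition.
\end{abstract}

\maketitle

\section{Introduction}

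\subsection{Formulation of the problem}
A \emph{periodic network} is a nonempty set $G\subset\R^3$ which is the union
of a locally finite, $\Z^3$-invariant collection of closed segments, called
edges. Two edges may meet only at a common endpoint, and endpoints are called
vertices. The quotient $G/\Z^3$ is a finite graph. The preimages
$G_1,\dots,G_m$ of its connected components are the \emph{families} of $G$. A
family need not be connected: an array of parallel lines, one per cell, is a
single family.

Let $\Omega$ be $\R^3$ or a bounded Lipschitz domain. Let $G^\e$ be the union
of the edges of $\e G$ that are contained in $\Omega$. The wires occupy
\[
\Sigma_\e=\{x\in\R^3:\dist(x,G^\e)<r_\e\},
\]
and we study Maxwell's equations outside this perfect conductor,
\begin{equation}\label{maxwell}
\begin{cases}
\partial_tE_\e=\curl H_\e,\quad \partial_tH_\e=-\curl E_\e
 &\text{in }\R^3\setminus\overline{\Sigma_\e},\\
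\nu\times E_\e=0&\text{on }\partial\Sigma_\e.
\end{cases}
\end{equation}
All fields are extended by zero to $\Sigma_\e$. The precise meaning of
\eqref{maxwell} is as follows. Let $C_\e$ be the operator $\curl$ in
$L^2(\R^3\setminus\Sigma_\e;\C^3)$ with domain
$\{E\in H(\curl;\R^3):E=0\text{ in }\Sigma_\e\}$. It is closed and densely
defined. Hence $\cA_\e(E,H)=(C_\e^*H,-C_\e E)$ is skew-adjoint, and the
solutions of \eqref{maxwell} are the orbits of the unitary group
$\exp(t\cA_\e)$. The points of the spectrum of $i\cA_\e$ are the
\emph{frequencies}.

We ask for the limit of \eqref{maxwell} as $\e\to0$ in the critical regime
\begin{equation}\label{critical}
\frac{2\pi}{\e^2\log(\e/r_\e)}\to\kappa\in(0,\infty),
\end{equation}
and, when $\Omega=\R^3$, for the lowest frequencies at which waves can travel.

\subsection{Related Works}
Wire grids have long been used to imitate plasmas, see Rotman \cite{Ro}.
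Pendry, Holden, Stewart and Youngs \cite{PHSY} argued that the connected cubic
lattice has the permittivity $1-\omega_p^2/\omega^2$, where
\begin{equation}\label{pendry}
\omega_p^2=\frac{2\pi}{\e^2\log(\e/r)}
\end{equation}
in units in which the speed of light is one. This is one of the basic designs
in the theory of metamaterials, although its derivation was disputed
\cite{PE}. It was later found that the permittivity also depends on the wave
vector, both for parallel wires \cite{Be} and for the cubic lattice \cite{SF},
and that interlaced lattices carry extra modes of low frequency \cite{SSF}.
Maslovski and Silveirinha \cite{MS} describe these media by a current and an
additional potential. Boundary conditions for such models were proposed in
\cite{Si,CS}. For the standard lattices, the limit system below is the one
predicted in these papers. Their derivations are formal; see \cite{LMS} for a
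survey.

The closest rigorous result is that of Bouchitt\'e and Felbacq \cite{BF}. They
treat a bounded array of parallel, highly conducting fibers of critical radius,
and obtain a nonlocal law in the time harmonic setting. Their construction is
iterated in \cite{BB}. Lamacz and Schweizer \cite{LS} consider disjoint wires
in three directions, with radius of order $\e^2$ and finite permittivity, and
obtain a local law. Perfect conductors of fixed volume fraction are studied in
\cite{SU}, and single layers of wires in \cite{DH,SW1}. The recent preprint
\cite{SW2} also concerns wires in a critical scaling. It appears to continue
the study of layers, but we have not been able to compare its statements with
ours. We know of no earlier proof of \eqref{pendry} for a network with
junctions.

Our use of capacitary test functions goes back to Cioranescu and Murat
\cite{CM}. In their scalar problem the solution is forced to vanish on the
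holes. Here the condition on the wires is gauge invariant, and it constrains
only the circulations of a vector potential around the cycles of $G$. The
limit therefore depends on how the wires are joined. Also, a fixed part of the
$L^2$ norm of the fields concentrates on the wires, so the limit problem has
more unknowns than \eqref{maxwell}.

\subsection{Main Theorems}
Orient the edges periodically. Let $\tau$ be the unit tangent and let a prime
denote the derivative along $\tau$. For a periodic function $f$ on $G$ we write
$\la f\ra_a=\int_{G_a/\Z^3}f\,ds$.

\begin{definition}\label{def-M}
The \emph{length} of the family $G_a$ is $\ell_a=\la1\ra_a$. Its
\emph{conductivity} is the symmetric matrix $M_a\ge0$ given by
\[
M_a\xi\cdot\xi=\min_f\la|\xi\cdot\tau+f'|^2\ra_a,\qquad\xi\in\R^3,
\]
where $f$ is periodic, continuous, and of class $H^1$ on each edge.
\end{definition}

The limit system has a voltage $V_a:\Omega\to\C$ and a current
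$J_a:\Omega\to\ran M_a$ for each family. With $J_a$ extended by zero, it reads
\begin{equation}\label{limit}
\begin{cases}
\partial_tE=\curl H-\sum_aJ_a,\quad\partial_tH=-\curl E&\text{in }\R^3,\\
\partial_tJ_a=\kappa M_a(E-\nabla V_a),\quad
\kappa\ell_a\,\partial_tV_a=-\dv J_a&\text{in }\Omega,\\
J_a\cdot\nu=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
It defines a unitary group on the Hilbert space $\cH$ of all $U=(E,H,V,J)$ with
finite energy
\[
\|U\|^2=\int_{\R^3}|E|^2+|H|^2
+\sum_a\int_\Omega\kappa\ell_a|V_a|^2+(\kappa M_a)^{-1}J_a\cdot\overline{J_a}.
\]
The inverse is taken on $\ran M_a$.

\begin{thm}\label{thm-time}
Let $G$ be any periodic network and assume \eqref{critical}. Given
$E_0,H_0\in L^2(\R^3;\C^3)$, let $(E_\e,H_\e)$ solve \eqref{maxwell} with the
restriction of $(E_0,H_0)$ as initial data. Let $(E,H,V,J)$ solve
\eqref{limit} with initial data $(E_0,H_0,0,0)$. Then, at every time $t$,
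\[
(E_\e,H_\e)\to(E,H)\quad\text{weakly in }L^2\text{ and strongly in }
L^p_{loc},\ 1\le p<2.
\]
The energy lost in this limit is given by
\begin{align*}
\|E_\e-E\|_{L^2}^2&\to\sum_a\int_\Omega\kappa\ell_a|V_a|^2,\\
\|H_\e-H\|_{L^2}^2&\to\sum_a\int_\Omega(\kappa M_a)^{-1}J_a\cdot\overline{J_a}.
\end{align*}
\end{thm}

Convergence of the dynamics does not exclude additional spectrum, so it cannot
produce a gap. For that we estimate the Bloch frequencies. Take period one and
radius $\delta$, and put
\[
W=\{y:\dist(y,G)<\delta\},\qquad \beta=\frac{2\pi}{\log(1/\delta)}.
\]
For $\theta\in[-\pi,\pi]^3\setminus\{0\}$, call a field $\theta$-periodic if it
is $\ph$ times a periodic one. Let $X_\theta$ consist of the $\theta$-periodic
fields in $H_{loc}(\curl)$ that vanish in $W$, and let $Z_\theta$ be the
subspace of curl-free fields. The positive Bloch frequencies are
\[
\omega_j(\theta)=\inf_{\substack{F\subset X_\theta\cap Z_\theta^\perp\\ \dim F=j}}
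\ \max_{0\ne E\in F}\frac{\|\curl E\|}{\|E\|},\qquad j=1,2,\dots,
\]
with $L^2$ norms over one cell. We compare them with a problem for
$(e,v)\in\C^3\times\C^m$. Set $u_a=e-i\theta v_a$ and
\begin{equation}\label{model}
\begin{aligned}
Q_0(e,v)^2&=|\theta\times e|^2+\beta\sum_aM_au_a\cdot\overline{u_a},\\
|(e,v)|_0^2&=|e|^2+\beta\sum_a\ell_a|v_a|^2.
\end{aligned}
\end{equation}
If every $G_a$ is connected, then $M_a>0$ by Lemma \ref{lem-graph}, and $Q_0$
vanishes exactly on the line $Z^0$ spanned by $(i\theta,1,\dots,1)$. The form
$Q_0^2$ then has $m+2$ positive eigenvalues with respect to $|\cdot|_0^2$. We
denote their square roots by
$\omega_1^0(\theta)\le\dots\le\omega^0_{m+2}(\theta)$.

\begin{thm}\label{thm-bloch}
Assume that every family $G_a$ is connected. There are positive constants
$\delta_0,\theta_0,c,C$, depending only on $G$, such that the following holds
for $\delta<\delta_0$. If $0<|\theta|\le\theta_0$, then
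\[
\Big|\frac{\omega_j(\theta)}{\omega_j^0(\theta)}-1\Big|\le C(\sqrt\beta+|\theta|)
\quad(1\le j\le m+2),\qquad\omega_{m+3}(\theta)\ge c.
\]
If $|\theta|\ge\theta_0$, then $\omega_1(\theta)\ge c$.
\end{thm}

\begin{cor}\label{cor-gap}
Let $\Omega=\R^3$.
\begin{enumerate}
\item If $G$ is connected, then $m=1$, and as $r_\e/\e\to0$ the infimum
$\omega_p$ of the positive frequencies satisfies
\[
\omega_p^2=\frac{2\pi\lambda_{\min}(M_1)}{\e^2\log(\e/r_\e)}
\Big(1+O\big(\log^{-1/2}(\e/r_\e)\big)\Big).
\]
\item If $G$ is disconnected, has no bounded component, and \eqref{critical}
holds, then every real number is a limit of frequencies as $\e\to0$.
\end{enumerate}
\end{cor}

\begin{remark}
The cubic lattice has $M_1=I$ and $\ell_1=3$, so (1) gives \eqref{pendry}. The
choice $f=0$ in Definition \ref{def-M} shows that
$\operatorname{tr}M_1\le\ell_1$. Thus $\lambda_{\min}(M_1)\le\ell_1/3$, and to
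leading order no connected network has a wider gap than a cubic lattice with
the same length of wire per unit volume.
\end{remark}

\subsection{Outline of the paper}
The argument has two parts.
\begin{itemize}
\item Approximate solutions. Section \ref{sec-cor} constructs electric and
magnetic correctors. Both lie exactly in the domain of $\cA_\e$, so no boundary
layer has to be computed at the junctions. Theorem \ref{thm-time} is deduced in
Section \ref{sec-time}.
\item Absence of other modes. In Section \ref{sec-bloch} we assign a voltage on
the graph to an arbitrary field in $X_\theta$. A sharp trace inequality and a
change of gauge near each vertex reduce the field to finitely many parameters.
This proves Theorem \ref{thm-bloch} and Corollary \ref{cor-gap}.
\end{itemize}
The appendix contains the facts about periodic graphs that we need.

\subsection{List of Notations}
\[
\begin{array}{ll}
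\gamma,\ \partial\gamma,\ |\gamma|&\text{an edge, its two endpoints, its length}.\\
\sigma=\tau+\chi'&\text{the current pattern of Lemma \ref{lem-graph}}.\\
\Gamma&\text{the Newton kernel }1/(4\pi|y|).\\
\phi&\text{a radial mollifier in }C_c^\infty(B_1),\ \phi\ge0,\ \int\phi=1.\\
\phi_t&=t^{-3}\phi(\cdot/t).\\
W_a&=\{y:\dist(y,G_a)<\delta\}.\\
\|\cdot\|_G&\text{the norm of }L^2(G/\Z^3,ds).\\
c,\ C&\text{positive constants independent of }\e,\delta,\theta.
\end{array}
\]
A function $I$ on a network, Lipschitz on each edge, satisfies
\emph{Kirchhoff's law} if at every vertex its values on the incoming edges and
on the outgoing edges have the same sum. In that case
$\dv(I\tau\,ds)=I'\,ds$ as distributions in $\R^3$.

\subsection{Heuristics and the critical radius}
This subsection is not used in the proofs. Put $\delta=r_\e/\e$. A wire at
voltage $V$ relative to its surroundings carries the charge $\beta V$ per unit
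length. Its inductance per unit length is $1/\beta$. If the current is written
as $\beta I$, the telegraph equations are
\[
\partial_tI=E\cdot\tau-V',\qquad\partial_tV=-I'.
\]
The length of wire per unit volume is of order $\e^{-2}$. The mean charge and
current are thus of order one precisely when $\beta\approx\e^2$, which is
\eqref{critical}. Within a cell the current must obey Kirchhoff's law. It
distributes itself as in a network of resistors, and its mean is governed by
$M_a$. The voltage is nearly constant on a family within a cell, so the charge
is governed by $\ell_a$. This leads to \eqref{limit}.

\section{Correctors}\label{sec-cor}

We first work with period one and small $\delta$. Fix $\rho\in(0,1)$ less than
half the distance between any two families. To each edge attach the double cone
\[
S_\gamma=\{y:\dist(y,\gamma)\le c_0\dist(y,\partial\gamma)\}.
\]
There are finitely many edges modulo $\Z^3$. We can therefore fix $c_0\in(0,1)$
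so small that the following holds. Every $y\in S_\gamma$ has $\gamma$ as a
nearest edge, at distance less than $\rho$. The double cones of disjoint edges
are a positive distance apart. If $\gamma\ne\tilde\gamma$ share a vertex $b$,
then
\begin{equation}\label{cones}
|y-\tilde y|\ge c(|y-b|+|\tilde y-b|),\qquad y\in S_\gamma,\ \tilde y\in S_{\tilde\gamma}.
\end{equation}
For $y\in S_\gamma$ let $\hat y$ be its projection on $\gamma$, and put
$\varrho=|y-\hat y|$ and $n=(y-\hat y)/\varrho$.

Let $G^*$ be any union of edges of $G$, and $d=\dist(\cdot,G^*)$. Its
\emph{cutoff} is the Lipschitz function
\begin{equation}\label{w}
w=\min\Big\{1,\frac{\log^+(\rho/d)}{\log(\rho/\delta)}\Big\}.
\end{equation}
It is the sum of the cutoffs $w_a$ of the sets $G^*\cap G_a$, and these have
disjoint supports.

\begin{lemma}\label{lem-w}
For every edge $\gamma\subset G^*$ we have
$\int_{S_\gamma}|\nabla w|^2=\beta|\gamma|+O(\beta^2)$. If $S^*$ is the union
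of these double cones and $Y$ is a unit cube, then
\[
\int_{Y\setminus S^*}|\nabla w|^2+\int_Yw^2\le C\beta^2,\qquad
\int_Y|\nabla w|\le C\beta.
\]
\end{lemma}
\begin{proof}
Note that $1/\log(\rho/\delta)=\beta/2\pi+O(\beta^2)$. In
$S_\gamma\cap\{\varrho>\delta\}$,
\begin{equation}\label{gradw}
\nabla w=-\frac{n}{\varrho\log(\rho/\delta)}.
\end{equation}
The cross-section of $S_\gamma$ at distance $t$ from $\partial\gamma$ is a disc
of radius $c_1t$, with $c_1$ fixed. Hence
\[
\int_{S_\gamma}|\nabla w|^2
=\frac{4\pi}{\log^2(\rho/\delta)}\int_0^{|\gamma|/2}\log^+\frac{c_1t}{\delta}\,dt
=\beta|\gamma|+O(\beta^2).
\]
Everywhere $w\le C\beta\log^+(\rho/d)$ and $|\nabla w|\le C\beta/d$. The
functions $\log^2d$ and $1/d$ are locally integrable. Outside $S^*$, $d$ is at
least $c_0$ times the distance to the nearest vertex, so $1/d^2$ is locally
integrable there.
\end{proof}

\begin{lemma}\label{lem-N}
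There is a periodic Lipschitz map $N:\R^3\to\R^3$, independent of $\delta$,
such that
\[
u-\nabla(N\cdot u)=(\sigma\cdot u)\tau\quad\text{in every }S_\gamma,
\text{ for all }u\in\C^3.
\]
\end{lemma}
\begin{proof}
With $\chi$ from Lemma \ref{lem-graph}, put $N(y)=y-\hat y-\chi(\hat y)$ on
$S_\gamma$. This map is affine and has the required gradient. At a vertex $b$
it equals $-\chi(b)$, whichever edge is used. It is bounded, and by
\eqref{cones} it is Lipschitz on the union of the double cones. The McShane
extension of each component is periodic.
\end{proof}

The next lemma identifies the field of a charged edge with $-\nabla w$. By
Newton's theorem, $\Gamma*\phi_t=\Gamma$ outside $B_t$.

\begin{lemma}\label{lem-near}
Let $f$ be Lipschitz on an edge $\gamma\subset G^*$, and let
\[
F=\beta\,\nabla\Gamma*(\phi_\delta-\phi_1)*(f\,ds|_\gamma).
\]
Then $F$ vanishes at distance more than one from $\gamma$, and
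\[
\big\|F-f(\hat y)\mathbf 1_{S_\gamma}\nabla w\big\|_{L^2(\{d>\delta\})}
\le C\beta\|f\|_{W^{1,\infty}(\gamma)}.
\]
\end{lemma}
\begin{proof}
The first claim is Newton's theorem. Let $\|f\|_{W^{1,\infty}}=1$. For
$d(y)>\delta$,
\[
F(y)=\beta\int_\gamma\nabla\Gamma(y-\tilde y)f(\tilde y)\,ds(\tilde y)+O(\beta).
\]
Outside $S_\gamma$ this gives
$|F|\le C\beta/\dist(y,\gamma)\le C\beta/\dist(y,\partial\gamma)$, whose $L^2$
norm on the support of $F$ is $O(\beta)$.

Inside $S_\gamma$, replacing $f(\tilde y)$ by $f(\hat y)$ changes the integral
by $O(\log(2/\varrho))$. Extending it to the whole line changes it by
$O(1/\dist(y,\partial\gamma))$. Both errors are square integrable. The integral
of $\nabla\Gamma$ over the line is $-n/(2\pi\varrho)$. By \eqref{gradw}, what
remains is $O(\beta^2/\varrho)$, with $L^2$ norm $O(\beta^{3/2})$ on
$S_\gamma\cap\{\varrho>\delta\}$.
\end{proof}

We return to period $\e$ and assume \eqref{critical}. Take $\delta=r_\e/\e$, so
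that $\beta/\e^2\to\kappa$, and $G^*=\e^{-1}G^\e$. Put $w^\e(x)=w(x/\e)$,
$w_a^\e(x)=w_a(x/\e)$ and
\[
z_\e=-\mathbf 1_{\e S^*}\nabla w^\e.
\]
A compact set meets $O(\e^{-3})$ cells. Lemma \ref{lem-w} therefore shows that
$z_\e$ is bounded in $L^2_{loc}$, and that
\begin{equation}\label{z}
\begin{gathered}
\int_{\e S_\gamma}|z_\e|^2=\e^3\kappa|\gamma|(1+o(1))\quad(\gamma\subset G^*),\\
z_\e\to0\text{ in }L^1_{loc},\qquad
w^\e\to0\text{ and }\nabla w^\e+z_\e\to0\text{ in }L^2_{loc}.
\end{gathered}
\end{equation}

Let $\cC\subset\cH$ consist of those $U$ whose components are restrictions of
functions in $C_c(\R^3)$. For $U\in\cC$ put $P_a=(\kappa M_a)^{-1}J_a$, and
define on $\R^3\setminus\Sigma_\e$
\begin{equation}\label{Pi}
\Pi_\e U=\big(E+V_az_\e,\ H+(\sigma\cdot P_a)\,\tau\times z_\e\big).
\end{equation}
On $\e S_\gamma$, the index $a$ and the vectors $\sigma,\tau$ are those of
$\gamma$, and $V_a,P_a$ are evaluated at the projection on $\e\gamma$.

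\begin{lemma}\label{lem-iso}
For $U,\Phi\in\cC$ we have
$\la\Pi_\e U,\Pi_\e\Phi\ra_{L^2}\to\la U,\Phi\ra_\cH$.
\end{lemma}
\begin{proof}
By polarization we may take $\Phi=U$. The volume of $\Sigma_\e$ tends to zero
locally, and the cross terms tend to zero by \eqref{z}. Since
$z_\e\perp\tau$, we have $|\tau\times z_\e|=|z_\e|$. By \eqref{z}, the squared
norms of the two added terms in \eqref{Pi} are asymptotic to Riemann sums.
Their limits are $\sum_a\kappa\ell_a\int_\Omega|V_a|^2$ and
$\sum_a\kappa\int_\Omega\la\sigma\otimes\sigma\ra_aP_a\cdot\overline{P_a}$.
Finally, $\la\sigma\otimes\sigma\ra_a=M_a$.
\end{proof}

Let $\cD\subset\cC$ consist of the $U$ with $E,H\in C_c^\infty(\R^3)$,
$V_a\in C_c^\infty(\R^3)|_\Omega$ and $J_a\in C_c^\infty(\Omega;\ran M_a)$.
Write \eqref{limit} as $\partial_tU=\cA U$. Then $\cA\cD\subset\cC$. The
following lemma is the main step towards Theorem \ref{thm-time}.

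\begin{lemma}\label{lem-key}
For every $U\in\cD$ there are $U_\e$ in the domain of $\cA_\e$ such that
\[
\|U_\e-\Pi_\e U\|_{L^2}+\|\cA_\e U_\e-\Pi_\e\cA U\|_{L^2}\to0.
\]
\end{lemma}
\begin{proof}
We construct $U_\e=(\mathsf E_\e,\mathsf H_\e)$. All fields below are supported
in a fixed compact set, and $o(1)$ refers to the norm of
$L^2(\R^3\setminus\Sigma_\e)$.

Step 1. The electric field. Put $u_a=E-\nabla V_a$ and
\[
v_a^\e=V_a+\e N(x/\e)\cdot u_a,\qquad
\mathsf E_\e=(1-w^\e)E-\sum_av_a^\e\nabla w_a^\e.
\]
This field vanishes in $\Sigma_\e$, where $w^\e=1$. As $v_a^\e$ and $w_a^\e$
are Lipschitz,
\begin{equation}\label{curlE}
\curl\mathsf E_\e=(1-w^\e)\curl E-\sum_a\nabla w^\e_a\times(E-\nabla v_a^\e).
\end{equation}
So $\mathsf E_\e$ is in the domain of $C_\e$. The field $E-\nabla v_a^\e$ is
uniformly bounded. By Lemma \ref{lem-N} it equals
$(\sigma\cdot u_a)\tau+O(\e)$ on the double cones. Now \eqref{z} gives
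\begin{equation}\label{step1}
\begin{aligned}
\mathsf E_\e&=E+V_az_\e+o(1),\\
-C_\e\mathsf E_\e&=-\curl E+(\sigma\cdot u_a)\,\tau\times z_\e+o(1).
\end{aligned}
\end{equation}
The current in $\cA U$ is $\kappa M_au_a$, and $\sigma\in\ran M_a$ on $G_a$.
Hence the second line is the magnetic component of $\Pi_\e\cA U$, up to $o(1)$.

Step 2. A current on the network. The function
$(M_a)_{ij}/\ell_a-\sigma_i\tau_j$ has mean zero on $G_a/\Z^3$. By Lemma
\ref{lem-graph} it is the derivative of a periodic function $\Theta_{ij}$ that
satisfies Kirchhoff's law. On $\e G_a$ define
\[
I_\e=\sigma(x/\e)\cdot P_a(x)+\e\sum_{i,j}\Theta_{ij}(x/\e)\,\partial_j(P_a)_i(x).
\]
Then $I_\e$ satisfies Kirchhoff's law. It is supported in $G^\e$ for small
$\e$, because $P_a$ has compact support in $\Omega$. On each edge $I_\e$ and
$I_\e'$ are bounded and Lipschitz, uniformly in $\e$, and
\begin{equation}\label{Iprime}
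I_\e=\sigma\cdot P_a+O(\e),\qquad
I_\e'=\frac{\dv J_a}{\kappa\ell_a}+O(\e).
\end{equation}
Let $\mu=\beta\,ds|_{G^\e}$ and $j_\e=I_\e\tau\mu$. Then
$\dv j_\e=I_\e'\mu$. Since $\la\tau\otimes\sigma\ra_a=M_a$, the mass of $j_\e$
in a half-open cell containing $x$ is $\e^3\sum_aJ_a(x)+o(\e^3)$, uniformly in
$x$. With $R=\sqrt\e$ it follows that
\begin{equation}\label{meanj}
\phi_R*j_\e\to\sum_aJ_a\quad\text{uniformly}.
\end{equation}

Step 3. The magnetic field. Let $g=\Gamma*(\phi_{r_\e}-\phi_R)$. It is smooth
and supported in $B_R$, and $-\Delta g=\phi_{r_\e}-\phi_R$. Suppose that $f$ is
supported in a fixed compact set, and is uniformly bounded and uniformly
Lipschitz on each edge of $G^\e$. We claim that
\begin{equation}\label{near}
\nabla g*(f\mu)=-fz_\e+o(1),
\end{equation}
where $f$ on the right is evaluated at the projection on the edge.

Write $g=g_1+g_2$ with $g_1=\Gamma*(\phi_{r_\e}-\phi_\e)$. We have
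$|\nabla g_2|\le C(\e+|x|)^{-2}\mathbf 1_{B_R}$, and $\mu(B_t(x))\le Ct^3$ for
$t\ge\e$. Thus $|\nabla g_2*(f\mu)|\le CR$. For $g_1$ we use Lemma
\ref{lem-near}. After scaling, each edge contributes an error with squared norm
at most $C\e\beta^2$. There are $O(\e^{-3})$ such errors and their supports have
bounded overlap. Their sum has squared norm $O(\beta^2/\e^2)$, which tends to
zero. This proves \eqref{near}.

Define $\mathsf H_\e=H+\curl(g*j_\e)$. It belongs to $C_c^\infty(\R^3)$, so its
restriction is in the domain of $C_\e^*$, and $C_\e^*$ acts on it as $\curl$.
Moreover
\[
\curl\mathsf H_\e=\curl H+\phi_{r_\e}*j_\e-\phi_R*j_\e+\nabla g*(I_\e'\mu).
\]
The term $\phi_{r_\e}*j_\e$ vanishes outside $\Sigma_\e$. Apply \eqref{near} to
$I'_\e$ and to the components of $I_\e\tau$. With \eqref{Iprime} and
\eqref{meanj} we obtain
\begin{align*}
\mathsf H_\e&=H+(\sigma\cdot P_a)\,\tau\times z_\e+o(1),\\
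C_\e^*\mathsf H_\e&=\curl H-\sum_{a'}J_{a'}-\frac{\dv J_a}{\kappa\ell_a}\,z_\e+o(1).
\end{align*}
Together with \eqref{step1}, this is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm-time}}\label{sec-time}

\begin{lemma}\label{lem-core}
The operator $\cA$ is essentially skew-adjoint on $\cD$.
\end{lemma}
\begin{proof}
The terms that couple $E$ with $J$ form a bounded skew-symmetric operator, so
we may omit them. There remain the free Maxwell operator, which is essentially
skew-adjoint on $C_c^\infty$, and one block for each pair $(V_a,J_a)$. In the
energy inner product, the adjoint of $J\mapsto-(\kappa\ell_a)^{-1}\dv J$ on
$C_c^\infty(\Omega;\ran M_a)$ is $V\mapsto\kappa M_a\nabla V$, with domain
\[
\{V\in L^2(\Omega):M_a\nabla V\in L^2(\Omega)\}.
\]
It suffices to know that $C_c^\infty(\R^3)|_\Omega$ is dense in this domain for
the graph norm. Since $\Omega$ is Lipschitz, this follows by a partition of
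unity, translation across the boundary and mollification, exactly as for
$H^1(\Omega)$.
\end{proof}

We write $\cA$ also for the closure. The solutions of \eqref{limit}, including
its boundary condition, are by definition the orbits of $\exp(t\cA)$.

For $U^\e\in L^2(\R^3\setminus\Sigma_\e;\C^6)$ and $U\in\cH$, we write
$U^\e\Rightarrow U$ if
\[
\|U^\e\|\to\|U\|\quad\text{and}\quad
\la U^\e,\Pi_\e\Phi\ra\to\la U,\Phi\ra\text{ for all }\Phi\in\cC.
\]
By Lemma \ref{lem-iso} this implies
\begin{equation}\label{strong}
\|U^\e-\Pi_\e\Phi\|\to\|U-\Phi\|\quad\text{for all }\Phi\in\cC.
\end{equation}
The next lemma is a form of Trotter's approximation theorem \cite{Tr}.

\begin{lemma}\label{lem-trotter}
If $U_0^\e\Rightarrow U_0$, then $\exp(t\cA_\e)U_0^\e\Rightarrow\exp(t\cA)U_0$
for all $t$.
\end{lemma}
\begin{proof}
Both groups are unitary, so the norms converge. Let
$U^\e(t)=\exp(t\cA_\e)U^\e_0$. For $\Phi\in\cD$ and $\Phi_\e$ as in Lemma
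\ref{lem-key},
\begin{equation}\label{weak}
\la U^\e(t),\Phi_\e\ra=\la U_0^\e,\Phi_\e\ra-\int_0^t\la U^\e(s),\cA_\e\Phi_\e\ra\,ds.
\end{equation}
These functions of $t$ are uniformly Lipschitz. By Lemma \ref{lem-iso},
\[
\limsup_{\e\to0}\ \sup_t|\la U^\e(t),\Pi_\e\Phi\ra|\le\|U_0\|\|\Phi\|,\qquad\Phi\in\cC.
\]
Apply the Arzel\`a--Ascoli theorem for $\Phi$ in a countable dense subset of
$\cD$. Every sequence $\e\to0$ then has a subsequence along which
$\la U^\e(t),\Pi_\e\Phi\ra\to\la\tilde U(t),\Phi\ra$ for all $t$ and all
$\Phi\in\cC$. Here $\tilde U$ is bounded and weakly continuous in $\cH$. By
Lemma \ref{lem-key}, the limit of \eqref{weak} is
\[
\la\tilde U(t),\Phi\ra=\la U_0,\Phi\ra-\int_0^t\la\tilde U(s),\cA\Phi\ra\,ds.
\]
This extends from $\cD$ to the domain of $\cA$. Hence
$\la\tilde U(s),\exp((s-t)\cA)\Phi\ra$ is constant in $s$, and
$\tilde U(t)=\exp(t\cA)U_0$. The limit does not depend on the subsequence.
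\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-time}]
The terms of \eqref{Pi} that contain $z_\e$ are bounded in $L^2$ and tend to
zero in $L^1$. They therefore tend to zero weakly in $L^2$, and strongly in
$L^p$ for $1\le p<2$. In particular the initial data satisfy
$U^\e_0\Rightarrow(E_0,H_0,0,0)$, and Lemma \ref{lem-trotter} applies.

Fix $t$ and choose $\Phi\in\cC$ close to $U(t)$. By \eqref{strong},
$(E_\e,H_\e)(t)$ is equally close to $\Pi_\e\Phi$ in the limit. The three
assertions of the theorem hold for $\Pi_\e\Phi$ and $\Phi$, by the previous
paragraph and the proof of Lemma \ref{lem-iso}. Let $\Phi\to U(t)$.
\end{proof}

\begin{example}
For fields proportional to $\exp(i(k\cdot x-\omega t))$, elimination of $V_a$
and $J_a$ from \eqref{limit} gives the permittivity
\[
I-\frac{\kappa}{\omega^2}\sum_a\Big(M_a+
\frac{M_ak\otimes M_ak}{\ell_a\omega^2-M_ak\cdot k}\Big).
\]
For wires parallel to the third axis, its entry in that direction is
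$1-\kappa/(\omega^2-k_3^2)$, as in \cite{Be}. The cubic lattice has two
transverse waves with $\omega^2=\kappa+|k|^2$ and a longitudinal wave with
$\omega^2=\kappa+|k|^2/3$, as in \cite{MS}. Two interlaced cubic lattices carry
a wave with $V_1=-V_2$, $E=0$ and $\omega^2=|k|^2/3$.
\end{example}

\section{The Bloch Spectrum}\label{sec-bloch}

In this section the period is one, $G^*=G$, $\delta$ is small and
$\theta\ne0$. Until the proof of Corollary \ref{cor-gap}, every $G_a$ is
connected. Norms are taken over one cell. Put $\eta=\sqrt\beta+|\theta|$ and
\[
Q(E)=\|\curl E\|,\qquad D(E)=\dist_{L^2}(E,Z_\theta).
\]
Let $D_0(e,v)$ be the distance to $Z^0$ in the norm $|\cdot|_0$. From
\eqref{model},
\begin{equation}\label{small}
Q_0\le C\eta D_0,\qquad\text{so that}\qquad\omega_j^0\le C\eta.
\end{equation}

We split a $\theta$-periodic function as $f=f_0\ph+f^\sharp$, where $f_0$ is a
constant and $f^\sharp\perp\ph$. By Fourier series,
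$\pi\|f^\sharp\|\le\|\nabla f^\sharp\|$. Let $\mathcal S$ denote convolution
with $\phi_\delta(y)\ph$. It commutes with derivatives and fixes $\ph$. The
values of $\mathcal Sf$ on $G$ depend only on the values of $f$ in $W$.

\begin{lemma}[Trace inequality]\label{lem-trace}
For every $\theta$-periodic scalar or vector function $f\in H^1_{loc}$,
\[
\sqrt\beta\,\|\mathcal Sf^\sharp\|_G\le(1+C\sqrt\beta)\|\nabla f^\sharp\|.
\]
\end{lemma}
\begin{proof}
Let $h\in H^1_{loc}$ be real and periodic with mean zero. By duality,
$\|\phi_\delta*h\|_G^2\le\|T\|\|\nabla h\|^2$. Here $T$ is the operator on
$L^2(G/\Z^3)$ with kernel $K(y-\tilde y)$, and $K$ is the periodic Green
function convolved twice with $\phi_\delta$. With $|y|$ denoting distance on
the torus,
\[
|K(y)|\le\min\Big\{\frac1{4\pi|y|},\frac C\delta\Big\}+C.
\]
Subdivide the edges into pieces of length at most $1/4$, and write $T$ in
blocks. By Schur's test, a diagonal block has norm at most
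$\frac1{2\pi}\log\frac1\delta+C$. An off-diagonal block has a bounded kernel,
or a kernel bounded by $C/(s+t)$, where $s,t$ are the distances to a common
vertex. By Hilbert's inequality its norm is at most $C$. Hence
$\|T\|\le\beta^{-1}+C$.

Now $|\mathcal Sf^\sharp|\le\phi_\delta*|f^\sharp|$. Take for $h$ the function
$|f^\sharp|$ minus its mean. That mean is at most $\|\nabla f^\sharp\|$, and
$\|\nabla h\|\le\|\nabla f^\sharp\|$. The lemma follows.
\end{proof}

The next lemma extends a potential from the wires to the whole space, with
constants independent of $\delta$. It uses Sobolev's averaged integration along
rays, which is also the basis of the regularized Poincar\'e operators in
\cite{CMc}.

\begin{lemma}[Change of gauge]\label{lem-gauge}
Let $\Psi\in H^1_{loc}$ and $B\in H^1_{loc}(\R^3;\C^3)$ be $\theta$-periodic,
let $u\in\C^3$, and suppose that $\nabla\Psi=-(u\ph+B)$ in $W_a$. Then there is
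a $\theta$-periodic $\tilde\Psi\in H^1_{loc}$, equal to $\Psi$ in $W_a$ and to
zero in $W\setminus W_a$, such that
\[
\|\nabla\tilde\Psi\|\le C\|B\|_{H^1}
+C\sqrt\beta\Big(|u|+\sup_{G_a}|\mathcal S\Psi|\Big).
\]
\end{lemma}
\begin{proof}
Let $L>1$ exceed the length of every edge. Choose smooth functions $\zeta_b$,
indexed by the vertices of $G_a$, with $\zeta_{b+k}=\zeta_b(\cdot-k)$ for
$k\in\Z^3$ and $\sum_b\zeta_b=1$ near $G_a$. We require the support of
$\zeta_b$ to be a compact subset of $B_L(b)$ which meets only the edges that
end at $b$. This choice does not depend on $\delta$.

Let $k_b(\tilde y)=c_\theta\phi_\delta(b-\tilde y)\mathrm e^{i\theta\cdot(b-\tilde y)}$,
where $c_\theta$ is chosen so that $\int k_b=1$. For small $\delta$ we have
$|c_\theta|\le2$. For a vector field $F$ and $y\in B_L(b)$, put
\[
\mathcal P_bF(y)=\int k_b(\tilde y)\int_0^1
F(\tilde y+t(y-\tilde y))\cdot(y-\tilde y)\,dt\,d\tilde y.
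\]
The $\delta$-neighbourhood of an edge ending at $b$ is convex and contains
$B_\delta(b)$. Almost everywhere in each such neighbourhood, therefore,
$\Psi=\Psi_b^1+\Psi_b^2$, where
\[
\Psi_b^1=c_\theta\,\mathcal S\Psi(b)-\mathcal P_b(u\ph),\qquad
\Psi_b^2=-\mathcal P_bB.
\]
Clearly $\|\Psi^1_b\|_{C^1(B_L(b))}\le C(|u|+|\mathcal S\Psi(b)|)$.

The map $y\mapsto\tilde y+t(y-\tilde y)$ sends $B_L(b)$ into itself, and
composition with it increases $L^p$ norms by a factor of at most $t^{-3/p}$. A
derivative falling on $B$ brings a factor $t$. With all norms taken on
$B_L(b)$, the inequalities of Minkowski and Sobolev give
\[
\|\Psi_b^2\|_{H^1}\le C\int_0^1\big(t^{-1/2}\|B\|_{L^6}
+t\cdot t^{-3/2}\|\nabla B\|_{L^2}\big)dt\le C\|B\|_{H^1}.
\]
Set $\tilde\Psi=\sum_b\zeta_b(w\Psi_b^1+\Psi_b^2)$. It is $\theta$-periodic,
and for small $\delta$ it has the required values in $W$. The estimate follows
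from $\|w\|_{H^1}\le C\sqrt\beta$.
\end{proof}

\begin{lemma}\label{lem-lower}
There is $\theta_0>0$ with the following property. For $|\theta|\le\theta_0$
there is a linear map $E\mapsto(e,v)$ from $X_\theta$ to $\C^3\times\C^m$ such
that
\[
Q_0(e,v)\le(1+C\eta)Q(E),\qquad D(E)\le(1+C\eta)D_0(e,v)+CQ(E).
\]
For any fixed $\theta_1>0$ and $|\theta|\ge\theta_1$, we have
$D(E)\le C(\theta_1)Q(E)$.
\end{lemma}
\begin{proof}
Step 1. The voltage of a field. Write $Q=Q(E)$. As $\theta\ne0$, Fourier series
give a decomposition into $\theta$-periodic parts
\[
E=e\ph+B+\nabla\psi,\qquad e\cdot\theta=0,\quad B=B^\sharp,\quad\dv B=0,
\]
and $Q^2=|\theta\times e|^2+\|\nabla B\|^2$. Define $V=-\mathcal S\psi$ on $G$.
Since $\mathcal SE=0$ on $G$, we have
$(\tau\cdot e)\ph-V'=-\tau\cdot\mathcal SB$. Lemma \ref{lem-trace} gives
\begin{equation}\label{V}
\sqrt\beta\,\|(\tau\cdot e)\ph-V'\|_G\le(1+C\sqrt\beta)\|\nabla B\|.
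\end{equation}

Step 2. The bound on $Q_0$. On $G_a$ write $V=(v_a+f)\ph$, where $v_a$ is a
constant and $f$ is periodic with $\la f\ra_a=0$. This defines the map
$E\mapsto(e,v)$. With $u_a=e-i\theta v_a$,
\[
(\tau\cdot e)\ph-V'=\big(\tau\cdot u_a-f'-i(\theta\cdot\tau)f\big)\ph.
\]
Put $q_a^2=\la|\tau\cdot u_a-f'|^2\ra_a$. By Definition \ref{def-M},
$q_a^2\ge M_au_a\cdot\overline{u_a}\ge c|u_a|^2$. It follows that
$\la|f'|^2\ra_a\le Cq_a^2$, and so $\sup_{G_a}|f|\le Cq_a$. If $\theta_0$ is
small, \eqref{V} now yields
\[
\beta\sum_aq_a^2\le(1+C\eta)\|\nabla B\|^2.
\]
This proves the bound on $Q_0$. It also gives
\begin{equation}\label{uf}
\sqrt\beta\Big(|u_a|+\sup_{G_a}|f|\Big)\le CQ.
\end{equation}

Step 3. The bound on $D$. The function $\Psi_a=\psi+v_a\ph$ satisfies
$\nabla\Psi_a=-(u_a\ph+B)$ in $W_a$, and $|\mathcal S\Psi_a|=|f|$ on $G_a$. By
Lemma \ref{lem-gauge} and \eqref{uf}, it has an extension $\tilde\Psi_a$ with
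$\|\nabla\tilde\Psi_a\|\le CQ$. For $p\in\C$ put
\[
\tilde\psi=\sum_a\tilde\Psi_a+\Big(p-\sum_a(p+v_a)w_a\Big)\ph.
\]
Then $\tilde\psi=\psi$ in $W$, so $\nabla(\psi-\tilde\psi)\in Z_\theta$.
Consequently
\begin{align*}
D(E)&\le\|e\ph+B+\nabla\tilde\psi\|\\
&\le CQ+\Big\|e+i\theta p-\sum_a(p+v_a)(\nabla w_a+i\theta w_a)\Big\|.
\end{align*}
The fields $\nabla w_a$ are orthogonal to each other and to the constants. By
Lemma \ref{lem-w}, $\|\nabla w_a\|^2=\beta\ell_a+O(\beta^2)$ and
$\|w_a\|\le C\beta$. Thus the last norm is at most
$(1+C\eta)|(e+i\theta p,v+p)|_0$, where $p$ is added to every $v_a$. Minimize
over $p$.

Step 4. The case $|\theta|\ge\theta_1$. Constants may now depend on
$\theta_1$. We have $|e|\le CQ$, so \eqref{V} gives
$\sqrt\beta\|V'\|_G\le CQ$. There is a coordinate vector $k$ with
$|\mathrm e^{i\theta\cdot k}-1|\ge c$. Since $G_a$ is connected, a fixed vertex
$b$ can be joined to $b+k$ by a fixed path in $G_a$. Integration of $V'$ along
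this path gives $|V(b)|\le C\|V'\|_G$. Hence $\sqrt\beta\sup_G|V|\le CQ$. Apply
Lemma \ref{lem-gauge} to $\Psi=\psi$ and $u=e$ for each family, and let
$\tilde\psi$ be the sum of the extensions. Then
$D(E)\le\|e\ph+B+\nabla\tilde\psi\|\le CQ$.
\end{proof}

\begin{lemma}\label{lem-upper}
There is a linear map $(e,v)\mapsto E\in X_\theta$ such that
\[
Q(E)\le(1+C\eta)Q_0(e,v),\qquad D(E)\ge(1-C\eta)D_0(e,v).
\]
\end{lemma}
\begin{proof}
Put $\tilde v_a=(v_a+N\cdot u_a)\ph$ and
\[
E=(1-w)e\ph-\sum_a\tilde v_a\nabla w_a.
\]
Note that $\sqrt\beta|u_a|\le CQ_0$. The field $F_a=e\ph-\nabla\tilde v_a$ is
bounded by $C|u_a|$. By Lemma \ref{lem-N} it equals
$(\sigma\cdot u_a)\tau\ph+O(|\theta||u_a|)$ on the double cones. As in
\eqref{curlE}, $E\in X_\theta$ and
\[
\curl E=(1-w)\,i\theta\times e\,\ph-\sum_a\nabla w_a\times F_a.
\]
By Lemma \ref{lem-w} and the identity $\la\sigma\otimes\sigma\ra_a=M_a$,
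\[
\|\nabla w_a\times F_a\|^2\le(1+C\eta)\beta M_au_a\cdot\overline{u_a}.
\]
The cross terms are at most $C\beta|\theta\times e||u_a|\le C\sqrt\beta Q_0^2$.
This proves the first inequality.

An element of $Z_\theta$ is the gradient of a $\theta$-periodic function $h$.
This function is constant on each connected periodic set $W_a$. As
$\theta\ne0$, it vanishes there. With $\psi=-h-\sum_aw_a\tilde v_a$,
\[
E-\nabla h=e\ph+\nabla\psi-\sum_aw_aF_a.
\]
The last sum has norm at most $CQ_0$. Writing $\psi=p\ph+\psi^\sharp$, we have
\[
\|e\ph+\nabla\psi\|^2=|e+i\theta p|^2+\|\nabla\psi^\sharp\|^2.
\]
Since $\psi=-\tilde v_a$ in $W_a$, we have
$\mathcal S\psi^\sharp=-(v_a+p)\ph+O(|u_a|)$ on $G_a$. Lemma \ref{lem-trace}
bounds $\|\nabla\psi^\sharp\|$ from below, and we find
\[
\|E-\nabla h\|\ge(1-C\sqrt\beta)|(e+i\theta p,v+p)|_0-CQ_0.
\]
The second inequality follows from \eqref{small}.
\end{proof}

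\begin{proof}[Proof of Theorem \ref{thm-bloch}]
Decrease $\delta_0$ and $\theta_0$ so that $C\eta\le1/2$ in Lemma
\ref{lem-upper}. Let $0<|\theta|\le\theta_0$ and $j\le m+2$. Apply that lemma
to the span of the eigenvectors belonging to $\omega_1^0,\dots,\omega_j^0$, and
project the image onto $Z_\theta^\perp$. The result is a $j$-dimensional
subspace of $X_\theta$, and so $\omega_j\le(1+C\eta)\omega_j^0$.

Conversely, $D_0\le Q_0/\omega_j^0$ on a subspace of $\C^3\times\C^m$ of
codimension $j-1$. Its preimage under the map of Lemma \ref{lem-lower} contains
a nonzero element of every $j$-dimensional subspace of
$X_\theta\cap Z_\theta^\perp$. Therefore
\[
\frac1{\omega_j}\le\frac{1+C\eta}{\omega_j^0}+C\le\frac{1+C\eta}{\omega_j^0},
\]
where \eqref{small} is used and $C$ is enlarged in the last step. The same
argument with the subspace $Z^0$, which has codimension $m+2$, gives
$1/\omega_{m+3}\le C$. The case $|\theta|\ge\theta_0$ is the last assertion of
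Lemma \ref{lem-lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-gap}]
(1) By scaling and the Floquet--Bloch decomposition, $\e\omega_p$ is the
essential infimum of $\omega_1(\theta)$ for $\delta=r_\e/\e$. Let
$\lambda=\lambda_{\min}(M_1)$. Split $u=e-i\theta v_1$ into its parts $u_\perp$
and $u_\parallel$, orthogonal and parallel to $\theta$. Then
\[
Q_0^2=|\theta|^2|u_\perp|^2+\beta M_1u\cdot\overline u,\qquad
D_0^2=|u_\perp|^2+\frac{\beta\ell_1}{|\theta|^2+\beta\ell_1}|u_\parallel|^2.
\]
Hence $(\omega_1^0)^2\ge\max\{\beta\lambda,c|\theta|^2\}$, and
$(\omega_1^0)^2\to\beta\lambda$ as $\theta\to0$. By Theorem \ref{thm-bloch},
$\omega_1^2\ge2\beta\lambda$ for $|\theta|\ge K\sqrt\beta$, if $K$ is a large
constant and $\delta$ is small. For the remaining $\theta$, the relative error
in that theorem is $O(\sqrt\beta)$. Thus
$(\e\omega_p)^2=\beta\lambda(1+O(\sqrt\beta))$.

(2) We may assume that $m\ge2$. Indeed, if $m=1$, the translations that
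preserve a component of $G$ form a proper subgroup of $\Z^3$. It lies in a
subgroup of some prime index $q$, so $G/q\Z^3$ is disconnected. We then
describe the same wires by the network $q^{-1}G$ and the period $q\e$.

By the Fourier transform, the spectrum of $i\cA$ contains $\pm\sqrt\Lambda$ for
every eigenvalue $\Lambda$ of \eqref{model}, with $\beta$ replaced by $\kappa$
and $\theta$ by any $k\in\R^3$. Lemma \ref{lem-graph} gives $M_a\ne0$, so there
is a unit vector $\xi$ with $M_a\xi\cdot\xi>0$ for all $a$. Let $\Lambda_2(t)$
be the second smallest eigenvalue at $k=t\xi$, zeros included. It is continuous
in $t$, and $\Lambda_2(0)=0$ because $m\ge2$. On the hyperplane $e\cdot\xi=0$
we have $Q_0^2\ge(ct^2-C)|(e,v)|_0^2$, so $\Lambda_2(t)\to\infty$. Hence the
spectrum of $i\cA$ is $\R$.

Let $\omega\in\R$. By Lemma \ref{lem-core} there are unit vectors $U\in\cD$
with $\|(i\cA-\omega)U\|$ arbitrarily small. By Lemmas \ref{lem-iso} and
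\ref{lem-key},
\[
\|U_\e\|\to1,\qquad\|(i\cA_\e-\omega)U_\e\|\to\|(i\cA-\omega)U\|.
\]
As $i\cA_\e$ is self-adjoint, the distance from $\omega$ to its spectrum tends
to zero.
\end{proof}

\section{Appendix: Periodic graphs}

The following facts about resistor networks are standard.

\begin{lemma}\label{lem-graph}
Let $G$ be a periodic network.
\begin{enumerate}
\item There is a continuous periodic $\chi:G\to\R^3$, affine on each edge, such
that $\sigma=\tau+\chi'$ satisfies Kirchhoff's law. Moreover
\[
M_a=\la\sigma\otimes\sigma\ra_a=\la\sigma\otimes\tau\ra_a,
\]
and $\sigma\in\ran M_a$ on $G_a$.
\item If $h$ is bounded and periodic, and $\la h\ra_a=0$ for all $a$, then
$h=\Theta'$ for a periodic $\Theta$ that satisfies Kirchhoff's law.
\item If $G_a$ is connected, then $M_a>0$. If its components are unbounded,
then $M_a\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each graph $G_a/\Z^3$ is connected. Hence $\la|f'|^2\ra_a$ is coercive on the
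continuous $H^1$ functions of mean zero.

(1) The minimizer of mean zero in Definition \ref{def-M} is unique and linear
in $\xi$. Write it as $\chi\cdot\xi$. The Euler equation is
$\la\sigma f'\ra_a=0$ for all admissible $f$. It says that $\sigma$ is constant
on each edge and satisfies Kirchhoff's law. By definition
$M_a=\la\sigma\otimes\sigma\ra_a$, so $\sigma$ is orthogonal to $\ker M_a$ on
$G_a$. Taking for $f$ the components of $\chi$ gives the second formula.

(2) Solve $\la g'f'\ra_a=-\la hf\ra_a$ for all admissible $f$, and put
$\Theta=g'$.

(3) Suppose that $M_a\xi=0$. Then $\sigma\cdot\xi=0$ on $G_a$, so
$\xi\cdot(y+\chi(y))$ is constant on each component of $G_a$. Thus
$\xi\cdot k=0$ whenever $k\in\Z^3$ and some component contains both $y$ and
$y+k$. If $G_a$ is connected, this holds for all $k$. An unbounded component
contains two distinct vertices that are congruent modulo $\Z^3$, so in that
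case it holds for some $k\ne0$ that does not depend on $\xi$.
\end{proof}

\end{document}
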